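\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hH}[1]{\widehat{H}^{#1,r}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Maxwell-Klein-Gordon down to scaling]{Sharp local well-posedness for the Maxwell-Klein-Gordon system with data in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Maxwell-Klein-Gordon system in three space dimensions is shown to be locally well-posed, in Lorenz and in Coulomb gauge, for large data in $\widehat H^{s,r}$ whenever $1<r\le2$ and $s>\frac3r-1$. This is the whole range above scaling. For $r=2$ it lowers the large data threshold from $\frac34$ to $\frac12$. The range is sharp: the flow is not uniformly continuous for $s=\frac3r-1$, and norm inflation occurs for $s<\frac3r-1$.
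\end{abstract}
\maketitle

\section{Introduction and main results}

We study the Cauchy problem on $\R^{1+3}$ for the Maxwell-Klein-Gordon system
\begin{equation}\label{mkg}
\partial^\nu F_{\mu\nu}=j_\mu,\qquad D^\mu D_\mu\phi=m^2\phi .
\end{equation}
The unknowns are a complex scalar field $\phi$ and a real potential $A=(A_0,\bA)$. Here $m\ge0$, the metric is $\mathrm{diag}(-1,1,1,1)$, and
\[
F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu,\qquad D_\mu=\partial_\mu-iA_\mu,\qquad j_\mu=\im(\phi\overline{D_\mu\phi}).
\]
The signs are those of \cite{P}. Reversing the sign of $j$ would not affect any argument.

The transformations $(\phi,A_\mu)\mapsto(e^{i\chi}\phi,A_\mu+\partial_\mu\chi)$ preserve \eqref{mkg}. They allow one to impose the Coulomb gauge $\nabla\cdot\bA=0$ or the Lorenz gauge $\partial^\mu A_\mu=0$. In Lorenz gauge, with $\Box=-\partial_t^2+\Delta$, the system becomes
\begin{equation}\label{lor}
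\Box A_\mu=-j_\mu,\qquad(\Box-m^2)\phi=2iA^\mu\partial_\mu\phi+A^\mu A_\mu\phi .
\end{equation}

Let $1<r\le2$ and let $p=r'$ be the dual exponent. Put
\[
\|f\|_{\hH s}=\|\jb\xi^s\widehat f\|_{L^p},\qquad\|f\|_{\hH s_*}=\||\xi|\jb\xi^{s-1}\widehat f\|_{L^p}.
\]
The data space $\mathcal D^{s,r}$ consists of all
\[
(\phi_0,\phi_1,a,\dot a)\in\hH s\times\hH{s-1}\times\hH s_*\times\hH{s-1}
\]
with $a$ and $\dot a$ real and divergence free. We write $B_R$ for its open ball of radius $R$. Data in $\bigcap_s\mathcal D^{s,r}$ are called \emph{regular}; they are dense in each $\mathcal D^{s,r}$. In Lorenz gauge we prescribe, at $t=0$,
\begin{equation}\label{data}
\begin{gathered}
\phi=\phi_0,\qquad\partial_t\phi=\phi_1,\qquad A_0=\partial_tA_0=0,\\
\bA=a,\qquad\partial_t\bA=\dot a+\nabla\Delta^{-1}\im(\phi_0\overline{\phi_1}).
\end{gathered}
\end{equation}
This is the normalization of \cite{ST,P}, with the constraints solved. Smooth solutions of \eqref{lor}, \eqref{data} are unique by finite speed of propagation. They solve \eqref{mkg}, because $\partial^\mu A_\mu$ satisfies $\Box v=-|\phi|^2v$ with zero data.

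For $m=0$ the system is invariant under $(\phi,A)\mapsto\lambda(\phi,A)(\lambda t,\lambda x)$. The corresponding critical exponent is
\[
s_c=\frac3r-1=2-\frac3p .
\]

For $r=2$, finite energy data ($s=1$) were treated by Klainerman and Machedon \cite{KM} in Coulomb gauge, and by Selberg and Tesfahun \cite{ST} in Lorenz gauge. Local well-posedness for $s>\frac34$ is due to Cuccagna \cite{C} in Coulomb gauge (see \cite{S} for large data), and to Pecher \cite{P2} in Lorenz gauge. Machedon and Sterbenz \cite{MS} reached $s>\frac12$ for small data in Coulomb gauge. They discovered a cancellation between the elliptic and the hyperbolic terms, and showed that the usual model equations fail for $\frac12<s<\frac34$.

Fourier-Lebesgue data were used for quadratic wave equations by Gr\"unrock \cite{G1}. For \eqref{mkg} in Lorenz gauge, Pecher \cite{P} proved large data local well-posedness when
\[
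s>\frac5{2r}-\frac12=s_c+\frac1{2p}.
\]
This approaches $s_c$ as $r\to1$, but leaves a gap for every fixed $r$. We close the gap for every $r$, and show that the resulting range cannot be enlarged.

We use the following notation. Space-time frequencies are $\zeta=(\tau,\xi)$, and $\Lambda=\jb\nabla$. For a small $\eta>0$ we set
\[
\sigma=\jb{|\tau|-|\xi|},\quad\fd=\sigma\jb{|\tau|+|\xi|},\quad w=\sigma^{-1-\eta},\quad b=\tfrac1r+\eta,\quad b'=b-1+\eta .
\]
In $L^p_\xi L^q_\tau$ the $\tau$-norm is taken first. Our spaces have the norms
\begin{align*}
\|u\|_{X^{s,b}_\pm}&=\|\jb\xi^s\jb{\tau\mp|\xi|}^b\widehat u\|_{L^p},\\
\|V\|_{Y^s}&=\big\||\xi|\jb\xi^{s-1}\|\widehat V/w\|_{L^\infty_\tau}\big\|_{L^p_\xi},\\
\|V\|_{Z^s}&=\big\||\xi|\jb\xi^{s-1}\|\widehat V/w\|_{L^{p/2}(w\,d\tau)}\big\|_{L^p_\xi},\\
\|G\|_{W^s}&=\big\|\jb\xi^s\big(\|\widehat G\|_{L^\infty_\tau}+\jb\xi^{-1}\|\widehat G\|_{L^1_\tau}\big)\big\|_{L^p_\xi}.
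\end{align*}
Since $\int w\,d\tau\lesssim1$, we have $Y^s\subset Z^s$, and the $Z^s$-norm controls the $L^p_\xi L^1_\tau$-norm of $|\xi|\jb\xi^{s-1}\widehat V$. Hence $Z^s\subset C^0(\R,\hH s_*)$, and likewise $X^{s,b}_\pm\subset C^0(\R,\hH s)$. Restrictions to a time interval $I$ are denoted by $X^{s,b}_\pm(I)$ and so on.

\begin{theorem}[Lorenz gauge]\label{thL}
Let $1<r\le2$, $s>\frac3r-1$ and $l<\min(s,2s-\frac2r)$. For every $R>0$ there is $T>0$ such that \eqref{lor}, \eqref{data} has a smooth solution on $I=[-T,T]$ for all regular data in $B_R$. The solution map has a unique continuous extension to $B_R$ with
\begin{align*}
\phi&\in C^0(I,\hH s)\cap C^1(I,\hH{s-1}),\qquad A\in C^0(I,\hH l_*),\\
F-F(0)&\in C^0(I,\hH{s-1})\cap C^1(I,\hH{s-2}).
\end{align*}
This extension is Lipschitz continuous and real analytic.
\end{theorem}

In Coulomb gauge it is understood that $A_0=(-\Delta)^{-1}j_0$. We put
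\[
\Pi=D_0\phi,\qquad u_\pm=\tfrac12\big(\phi\pm(i\Lambda)^{-1}\Pi\big).
\]

\begin{theorem}[Coulomb gauge]\label{thC}
Let $1<r\le2$ and $s>\frac3r-1$, and let $\eta$ be sufficiently small. For every $R>0$ there is $T>0$ such that, for all data in $B_R$, the system \eqref{mkg} in Coulomb gauge has a unique distributional solution on $I=[-T,T]$ with
\[
(\phi,\Pi,\bA,\partial_t\bA)(0)=(\phi_0,\phi_1,a,\dot a),\qquad u_\pm\in X^{s,b}_\pm(I),\qquad\bA\in Z^s(I).
\]
The map from the data to $(\phi,\Pi,\bA,\partial_t\bA)\in C^0(I,\mathcal D^{s,r})$ is Lipschitz continuous and real analytic. Regular data give smooth solutions on all of $I$.
\end{theorem}

\begin{theorem}[Sharpness]\label{thI}
Let $1<r\le2$, and consider smooth solutions of \eqref{lor}, \eqref{data}.

{\rm(a)} Let $s<\frac3r-1$ and $\varepsilon>0$. There are regular data in $B_\varepsilon$ whose solution exists up to a time $t\in(0,\varepsilon)$ at which $\|F(t)-F(0)\|_{\hH{s-1}}>1/\varepsilon$.

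{\rm(b)} Let $s=\frac3r-1$ and $R,T>0$. There are two sequences of regular data in $B_R$ whose difference tends to $0$ in $\mathcal D^{s,r}$, whose solutions exist on $[0,T]$, and for which $\|\phi_n(T)-\phi_n'(T)\|_{\hH s}\ge R/5$.
\end{theorem}

Thus local well-posedness with Lipschitz dependence on bounded sets holds if and only if $s>\frac3r-1$. Whether a merely continuous flow exists at $s=s_c$ is not decided here.

\medskip
\noindent{\bf Remarks.} 1. In \cite{P} one also assumes $F(0)\in\hH{s-1}$. In that case Theorem \ref{thL} gives $F\in C^0(I,\hH{s-1})$. For $s=\frac5{2r}-\frac12+\delta$, the exponent $l=\frac3r-1+\delta$ of \cite{P} is admissible.

2. The solution in Theorem \ref{thL} is a gauge transform of the one in Theorem \ref{thC}, where every product is defined at each fixed time. In Lorenz gauge the potential is rougher. There $A^\mu\partial_\mu\phi$ is read as $\partial_\mu(A^\mu\phi)$, and $A^\mu A_\mu\phi$ as a distributional limit along regular data. We make no claim of $X^{s,b}$-regularity for the Lorenz gauge solution.

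\medskip
The core of the proof is a quadrilinear $L^2$-estimate, Lemma \ref{quad}. It uses the cancellation found in \cite{MS}, which also plays a role in four space dimensions \cite{KST}. The idea of estimating the whole quadrilinear form in $X^{s,b}$-spaces comes from the work of D'Ancona, Foschi and Selberg on the Maxwell-Dirac system \cite{AFS}. As in \cite{P}, we then interpolate between $r=2$ and $r$ near $1$, but both ends are now at the scaling exponent. Finally we prove that the passage to the Lorenz gauge is bounded on the data spaces.

Two standard facts will be used. Fix an even $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$, and let $\psi_T=\psi(\cdot/T)$ for $0<T\le1$. Since $-\frac1p<b'\le0$, the linear estimates of \cite[Section 2.2]{G} give
\begin{equation}\label{lin}
\begin{gathered}
\|\psi e^{\pm it\Lambda}f\|_{X^{s,b}_\pm}\lesssim\|f\|_{\hH s},\\
\Big\|\psi_T\int_0^te^{\pm i(t-t')\Lambda}G(t')\,dt'\Big\|_{X_\pm^{s,b}}\lesssim T^\eta\|G\|_{X_\pm^{s,b'}}.
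\end{gathered}
\end{equation}
Next, for $s>s_c$ and $2\eta<\min(1,s-s_c)$,
\begin{equation}\label{prod}
\begin{gathered}
\hH s_*\cdot\hH s\subset\hH{s-1},\qquad\hH s_*\cdot\hH{s-1}\subset\hH{s-2+2\eta},\\
\sup_{|\xi|\le2}|\widehat{fg}(\xi)|\lesssim\|f\|_{\hH s}\|g\|_{\hH{s-1}}.
\end{gathered}
\end{equation}
Indeed, let $f,g$ have dyadic frequencies $N\ge M$. Then $\|\widehat{fg}\|_p\lesssim M^{3/r}\|\widehat f\|_p\|\widehat g\|_p$ by Young's inequality. If $N\sim M$, then $\|\widehat{fg}\|_\infty\lesssim N^{2s_c-1}\|\widehat f\|_p\|\widehat g\|_p$ by H\"older's inequality. Moreover, the low frequency part of an element of $\hH s_*$ has an integrable Fourier transform. Summation gives \eqref{prod}. Only absolute values of Fourier transforms enter, so \eqref{prod} also holds for the corresponding $L^p_\xi L^1_\tau$-norms.

\section{Estimates for the nonlinearities}

Throughout this section $s>s_c$, and $\eta$ is small in terms of $r$ and $s-s_c$.

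\subsection{The equations in Coulomb gauge}
Let $\mathcal P$ be the projection onto divergence free fields, and let $J=\im(\phi\overline{\nabla\phi})$. We have $\phi=u_++u_-$ and $\Pi=i\Lambda(u_+-u_-)$, and \eqref{mkg} yields
\begin{gather}
-\Delta A_0=j_0=\im(\phi\overline\Pi),\qquad(\partial_t^2-\Delta)\bA=\mathcal P(J+|\phi|^2\bA),\label{cA}\\
(\partial_t\mp i\Lambda)u_\pm=\pm(2i\Lambda)^{-1}\mathcal N_\pm,\label{cu}\\
\mathcal N_\pm=\mp\Lambda(A_0\phi)+iA_0\Pi-2i\bA\cdot\nabla\phi+(1-m^2-|\bA|^2)\phi.\notag
\end{gather}
In these variables $A_0$ is an explicit quadratic function of $u=(u_+,u_-)$, whatever the size of $u$.

Let $K_T(t)=1_{t>0}\,\psi(t/4T)|\nabla|^{-1}\sin(t|\nabla|)$, and let $\widehat K_T(\zeta)$ be its space-time symbol. Applying $\partial_t^2-\Delta$ to $K_1$ gives the first relation in
\begin{equation}\label{ker}
(|\xi|^2-\tau^2)\widehat K_1=1+O(\sigma^{-2}),\qquad|\widehat K_1|\lesssim\fd^{-1}.
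\end{equation}
The second follows from the first and the trivial bound $|\widehat K_1|\lesssim\jb\xi^{-1}$. We define
\[
\mathcal A(u)=K_1*\mathcal PJ,\qquad\fc(\xi)=|\xi|^{-2}\int\sigma^{-1}|\widehat{j_0}(\tau,\xi)|\,d\tau .
\]
If $u$ is supported in $|t|\le2$, then $(\partial_t^2-\Delta)\mathcal A(u)=\mathcal PJ$ for $|t|\le1$.

\begin{prop}\label{main}
Let $\|u\|=\|u_+\|_{X_+^{s,b}}+\|u_-\|_{X_-^{s,b}}$. Then
\begin{align}
\|\mathcal A(u)\|_{Z^s}+\|\partial_t\mathcal A(u)\|_{C^0(\R,\hH{s-1})}&\lesssim\|u\|^2,\label{e1}\\
\|V\cdot\nabla\phi\|_{X_\pm^{s-1,b'}}&\lesssim\|V\|_{Y^s}\|u\|\quad\text{if }\nabla\cdot V=0,\label{e2}\\
\|\mp\Lambda(A_0\phi)+iA_0\Pi-2i\mathcal A(u)\cdot\nabla\phi\|_{X_\pm^{s-1,b'}}&\lesssim\|u\|^3,\label{e3}\\
\|VV'\phi\|_{X_\pm^{s-1,b'}}&\lesssim\|V\|_{Z^s}\|V'\|_{Z^s}\|u\|,\label{e4}\\
\|V|\phi|^2\|_{W^{s-1+2\eta}}&\lesssim\|V\|_{Z^s}\|u\|^2.\label{e5}
\end{align}
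For $\beta\in\{s,s-1\}$ and $l<\min(s,2s-\frac2r)$ we also have
\begin{align}
\|\jb\xi^\beta(\fc*|\widehat f|)\|_{L^p}&\lesssim\|u\|^2\|f\|_{\hH\beta},\label{e6}\\
\||\xi|^2\jb\xi^{l-1}\fc\|_{L^p}&\lesssim\|u\|^2.\label{e7}
\end{align}
The corresponding multilinear estimates hold as well.
\end{prop}

We first compute the symbols. Consider frequencies $\zeta_j=(\tau_j,\xi_j)$ and signs $\epsilon_j$, with
\[
\zeta=\zeta_1-\zeta_2=\zeta_3-\zeta_4 .
\]
Let $\perp$ denote the component orthogonal to $\xi$, and put
\[
E_j=\epsilon_j\jb{\xi_j},\qquad\kappa=E_1+E_2,\qquad\bn=(\xi_1+\xi_2)_\perp .
\]
A prime denotes the same quantity for the pair $(3,4)$. As bilinear expressions in $u_{\epsilon_3}$ and $\overline{u_{\epsilon_4}}$, the functions $j_0$ and $\mathcal PJ$ have symbols $-\frac12\kappa'$ and $-\frac12\bn'$. The terms of $\mathcal N_{\epsilon_1}$ that are linear in $A$ act on $u_{\epsilon_2}$ through $-\kappa\widehat{A_0}+\bn\cdot\widehat\bA$. Hence the expression in \eqref{e3} has symbol $\frac12\fm$, where
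\begin{equation}\label{symb}
\fm=\frac{\kappa\kappa'}{|\xi|^2}-\widehat K_1(\zeta)\,\bn\cdot\bn'.
\end{equation}

\subsection{Dyadic $L^2$-estimates}
The letters $N,L,\lambda$ denote dyadic numbers $\ge1$. Let
\[
\cK^\epsilon_{N,L}=\{N\le\jb\xi<2N,\ |\tau-\epsilon|\xi||\le L\}.
\]
A \emph{block} is a function $u\ge0$ of $\zeta$, supported in some $\cK^\epsilon_{N,L}$, with $\|u\|_2\le(NL)^{-1/2}$. It satisfies $\|u\|_{L^2_\xi L^1_\tau}\lesssim N^{-1/2}$. In this subsection $u_j$ is a block supported in $\cK_j=\cK^{\epsilon_j}_{N_j,L_j}$, and $U_j$ is its inverse Fourier transform. We write $\check u(\zeta)=u(-\zeta)$ and $L_{12}=\max(L_1,L_2)$.

For $L_0<\lambda$ let
\[
\cR=\{\lambda\le\jb\xi<2\lambda,\ L_0\le\sigma<2L_0\}.
\]
For $L_0=\lambda$ replace the last condition by $\sigma\ge\lambda$. For fixed $\lambda$ these $O(\log2\lambda)$ regions cover all $\tau$. Put $\theta=(L_0/\lambda)^{1/2}$, so that $\fd\gtrsim\lambda^2\theta^2$ on $\cR$.

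\begin{lemma}\label{bil}
For every $\zeta'=(\tau',\xi')$ and every function $\varphi\ge0$,
\begin{equation}\label{vol}
\int1_{\cK_1}(\zeta)1_{\cK_2}(\zeta'-\zeta)\varphi(|\xi|)\,d\zeta\lesssim L_1L_2\frac{N_1N_2}{\jb{\xi'}}\int_0^{2N_1}\varphi .
\end{equation}
Moreover,
\begin{align}
\|u_1*\check u_2\|_{L^2}&\lesssim\Big(\frac{\min(N_1,N_2)}{\max(N_1,N_2)}\Big)^{1/2},\label{b1}\\
\|u_1*\check u_2\|_{L^2(\cR)}&\lesssim\lambda\Big(\frac{L_0}{N_1N_2L_{12}}\Big)^{1/2}.\label{b2}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{vol} the $\tau$-integration gives $O(\min(L_1,L_2))$. This suffices if $|\xi'|\le1$. Otherwise use the variables $\rho_1=|\xi|$ and $\rho_2=|\xi'-\xi|$, in which $d\xi=2\pi|\xi'|^{-1}\rho_1\rho_2\,d\rho_1d\rho_2$. For fixed $\rho_1$, the variable $\rho_2$ lies in an interval of length $O(L_{12})$. This proves \eqref{vol}.

Next we recall the classical bound, valid for all signs,
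\begin{equation}\label{b0}
\|u_1*u_2\|_2\lesssim\min(N_1,N_2)(L_1L_2)^{1/2}\|u_1\|_2\|u_2\|_2 .
\end{equation}
For $N_1\sim N_2$ it follows from the Strichartz estimate $\|U_j\|_{L^4}\lesssim(N_jL_j)^{1/2}\|u_j\|_2$ \cite{St}. Otherwise it follows from Cauchy-Schwarz and \eqref{vol}. It implies \eqref{b1}.

For \eqref{b2} assume $L_1\ge L_2$, and let $u_0\in L^2(\cR)$. By duality it suffices to show $\|u_0*u_2\|_2\lesssim\lambda(L_0L_2)^{1/2}\|u_0\|_2\|u_2\|_2$. This is \eqref{b0} if $L_0<\lambda$, and Young's inequality if $L_0=\lambda$.
\end{proof}

The next lemma is the local endpoint version of the improved Strichartz estimate of Klainerman and Tataru \cite{KT}.

\begin{lemma}\label{cube}
Let $u$ be a block supported in $\cK^\epsilon_{N,L}$. Tile $\R^3$ by cubes $C$ of side $\lambda$, and let $\widehat{U^C}=1_C(\xi)u$. Then
\[
\Big(\sum_C\|U^C\|_{L^2_tL^\infty_x}^2\Big)^{1/2}\lesssim\lambda^{1/2}\min\big\{(\log2\lambda)^{1/2},\ \lambda(NL)^{-1/2}\big\}.
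\]
\end{lemma}

\begin{proof}
The second bound is Bernstein's inequality, which also settles the case $N\sim1$. For the first bound we may assume $\lambda\ll N$, after subdividing the cubes.

Localize $e^{\pm it|\nabla|}$ smoothly to $C$. Stationary phase in the two directions orthogonal to the center of $C$ bounds its kernel by $\lambda^3(1+\lambda^2|t|/N)^{-1}$. The integral of this over $|t|\le1$ is $O(\lambda N\log2\lambda)$. By the $TT^*$ argument, the propagator maps $L^2$ to $L^2_tL^\infty_x$ on unit time intervals with norm $O((\lambda N\log2\lambda)^{1/2})$.

Choose a Schwartz function $\varphi\ge1$ on $[0,1]$ with $\widehat\varphi$ supported in $[-1,1]$. Write $\varphi(t-n)U^C$ as a superposition of modulated free waves. Cauchy-Schwarz in the modulation gives
\[
\|U^C\|_{L^2([n,n+1],L^\infty)}\lesssim(\lambda NL\log2\lambda)^{1/2}\|\varphi(t-n)U^C\|_{L^2}.
\]
Now square and sum over $n\in\mathbb Z$ and $C$.
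\end{proof}

We classify the pair $(1,2)$, and in the same way the pair $(3,4)$. The pair is
\begin{itemize}
\item \emph{high} if $\max(N_1,N_2)\ge2^{10}\lambda$, so that $N_1\sim N_2$;
\item \emph{comoving} if it is high and $\epsilon_1=\epsilon_2$;
\item \emph{resonant} if it is comoving and $L_{12}<L_0$.
\end{itemize}
Put
\[
\omega_j=\epsilon_j\frac{\xi_j}{|\xi_j|},\qquad\omega_0=\operatorname{sgn}(\tau)\frac\xi{|\xi|},\qquad\alpha_j=|\omega_j-\omega_0|,\qquad q=|\kappa|+\lambda\fd^{-1/2}|\bn| .
\]
For $\lambda\ge2$ and $\zeta\in\cR$, relation \eqref{ker} and the identity $\bn=2\xi_{1\perp}=2\xi_{2\perp}$ give
\begin{equation}\label{qq}
|\fm|\lesssim\lambda^{-2}qq',\qquad q\lesssim|\kappa|+\theta^{-1}|\bn|,\qquad|\bn|\lesssim\min(N_1\alpha_1,N_2\alpha_2).
\end{equation}

\begin{lemma}\label{pair}
{\rm(a)} If the pair is resonant, then on $\cR$ we have $|\tau|\le4\lambda$ and $\alpha_1,\alpha_2\le C_0\theta$, with an absolute constant $C_0$. In particular $q\lesssim N_1$.

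{\rm(b)} If the pair is not resonant and $\lambda\ge2$, then
\[
\Big\|\int q\,u_1(\zeta_1)u_2(\zeta_2)\,d\zeta_2\Big\|_{L^2(\cR)}\lesssim\lambda .
\]

{\rm(c)} In all cases,
\[
\Big\|1_\cR\int|\bn|\,u_1(\zeta_1)u_2(\zeta_2)\,d\zeta_2\Big\|_{L^2_\xi L^1_\tau}\lesssim\lambda^{1/2}L_0 .
\]
\end{lemma}

\begin{proof}
(a) We have
\[
|\tau-\xi\cdot\tilde v|\le2L_0,\qquad\text{where}\quad\tilde v=\frac{|\xi_1|\omega_1+|\xi_2|\omega_2}{|\xi_1|+|\xi_2|}.
\]
So $|\tau|\le4\lambda$. The bound on the angles is trivial if $L_0=\lambda$. Otherwise $|\tau|=|\xi|+O(L_0)$, and hence $1-\omega_0\cdot\tilde v\lesssim\theta^2$. The left side is a mean of $\alpha_1^2/2$ and $\alpha_2^2/2$ with weights comparable to $1$.

(b) We claim that
\[
|\bn|^2\lesssim N_1N_2(L_0+L_{12})/\lambda .
\]
This is clear for $L_0=\lambda$. For $L_0<\lambda$, some signed sum of $|\xi|,|\xi_1|,|\xi_2|$ is $O(L_0+L_{12})$. Heron's formula then gives $|\xi\times\xi_1|^2\lesssim|\xi||\xi_1||\xi_2|(L_0+L_{12})$, which proves the claim.

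It follows that
\[
q\lesssim\lambda+(N_1N_2L_{12}/L_0)^{1/2}
\]
if the pair is not high, or if $L_{12}\ge L_0$. In the remaining case the pair is high, $\epsilon_1=-\epsilon_2$ and $L_{12}<\lambda$. Then $|\kappa|\le|\xi|$ and $\fd\sim N_1^2$, so $q\lesssim\lambda$. Now apply \eqref{b1} and \eqref{b2}.

(c) Let $f_j=\|u_j\|_{L^1_\tau}$. For each $\xi$, the $L^1_\tau$-norm is $\lesssim\min(N_1,N_2)\|f_1\|_2\|f_2\|_2\lesssim1$. This settles the case $L_0=\lambda$.

Let $L_0<\lambda$. Then $|\bn|\lesssim\theta q$. For a nonresonant pair, (b) and Cauchy-Schwarz in $\tau$ give the bound $L_0^{1/2}\theta\lambda=\lambda^{1/2}L_0$. For a resonant pair, $|\bn|\lesssim N_1\theta$, and $\xi$ lies in a tube of volume $O(\lambda^3\theta^2)$ determined by $\xi_1$. Cauchy-Schwarz in $\xi_1$ gives the bound
\[
N_1\theta(\lambda^3\theta^2)^{1/2}\|f_1\|_2\|f_2\|_2\lesssim\lambda^{1/2}L_0 .\qedhere
\]
\end{proof}

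For a function $\mathfrak a\ge0$ of the frequencies, define
\[
\cI[\mathfrak a]=\int_{\zeta\in\cR}\mathfrak a\,u_1(\zeta_1)u_2(\zeta_2)u_3(\zeta_3)u_4(\zeta_4)\,d\zeta\,d\zeta_2\,d\zeta_4 .
\]

\begin{lemma}\label{schur}
We have
\begin{equation}\label{q1}
\cI[1]\lesssim\frac{\lambda\log2\lambda}{(N_3N_4)^{1/2}}\min\Big\{1,\frac\lambda{(N_1L_1)^{1/2}},\frac\lambda{(N_2L_2)^{1/2}}\Big\}.
\end{equation}
If the pair $(3,4)$ is resonant, then
\begin{align}
\cI\big[\min(|\omega_1-\omega_3|,|\omega_2-\omega_4|)\big]&\lesssim\lambda^2\theta\,(N_1N_2N_3N_4)^{-1/2},\label{q2}\\
\cI\big[\alpha_1\alpha_21_{\{\alpha_1,\alpha_2\ge4C_0\theta\}}\big]&\lesssim\lambda^2\theta^2(N_1N_2N_3N_4)^{-1/2}.\label{q3}
\end{align}
\end{lemma}

\begin{proof}
Decompose $u_1$ and $u_2$ over cubes $C,C'$ of side $\lambda$. Only cubes at distance $O(\lambda)$ interact. By positivity we may then drop the restriction $\zeta\in\cR$. Plancherel's theorem gives
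\[
\cI[1]\lesssim\sum_{C,C'}\|U_1^C\|_{L^2L^\infty}\|U_2^{C'}\|_{L^2L^\infty}\|U_3\|_{L^\infty L^2}\|U_4\|_{L^\infty L^2},
\]
and \eqref{q1} follows from Lemma \ref{cube}.

Now let $(3,4)$ be resonant. Fix $\zeta_1$ and $\zeta_3$, and let $\Sigma$ be the set of $\zeta\in\cR$ with $\zeta_2\in\cK_2$ and $\zeta_4\in\cK_4$. On $\Sigma$, the variable $\xi$ lies in a box of size $O(\lambda)\times O(\lambda\theta)\times O(\lambda\theta)$ with long axis $\omega_3$. The function
\[
h(\xi)=\epsilon_2|\xi_1-\xi|-\epsilon_4|\xi_3-\xi|,\qquad\nabla h=\omega_4-\omega_2,
\]
takes values in an interval of length $O(\max(L_2,L_4))$. For given $\xi$, the variable $\tau$ lies in an interval of length $O(\min(L_2,L_4))$.

On any line $h$ is semialgebraic of bounded complexity, so it has $O(1)$ intervals of monotonicity. Integrate $|\partial_eh|$ first in the direction $e$, for each of the three axes $e$ of the box. This gives
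\[
\int_\Sigma|\omega_2-\omega_4|\,d\zeta\lesssim\lambda^2\theta L_2L_4,\qquad\int_\Sigma|\omega_3\cdot(\omega_4-\omega_2)|\,d\zeta\lesssim\lambda^2\theta^2L_2L_4 .
\]
If $\alpha_2\ge4C_0\theta$, then
\[
\omega_3\cdot(\omega_4-\omega_2)=\tfrac12\big(|\omega_3-\omega_2|^2-|\omega_3-\omega_4|^2\big)\ge\tfrac18\alpha_2^2 .
\]
The same bounds hold with $(1,3)$ and $(2,4)$ interchanged.

By Cauchy-Schwarz, if $\mathfrak a^2\le\mathfrak a_1\mathfrak a_2$, then
\[
\cI[\mathfrak a]^2\le\int\mathfrak a_2\,u_1^2u_3^2\,1_{\cK_2}1_{\cK_4}\cdot\int\mathfrak a_1\,u_2^2u_4^2\,1_{\cK_1}1_{\cK_3}.
\]
For \eqref{q2} take $\mathfrak a_j=|\omega_j-\omega_{j+2}|$. For \eqref{q3} take $\mathfrak a_j=\alpha_j^21_{\{\alpha_j\ge4C_0\theta\}}$.
\end{proof}

\begin{lemma}\label{quad}
For $\lambda\ge2$ we have $\cI[|\fm|]\lesssim\log2\lambda$.
\end{lemma}

\begin{proof}
If neither pair is resonant, use \eqref{qq}, Cauchy-Schwarz in $\zeta$ and Lemma \ref{pair}(b). By symmetry we may therefore assume that $(3,4)$ is resonant. Then
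\[
L_0\ge2,\qquad|\tau|\le4\lambda,\qquad|\fm|\lesssim\lambda^{-2}(N_3N_4)^{1/2}q .
\]

\emph{Case 1: $\min(\alpha_1,\alpha_2)\ge4C_0\theta$.} We have $|\kappa|\lesssim\lambda+\min(N_1,N_2)$. So \eqref{qq} gives
\[
q\lesssim\lambda+(N_1N_2)^{1/2}\alpha_1\alpha_2\theta^{-2}.
\]
Apply \eqref{q1} to the first term and \eqref{q3} to the second.

\emph{Case 2: $\min(\alpha_1,\alpha_2)<4C_0\theta$, and $(1,2)$ is not comoving.} Now $q\lesssim\max(N_1,N_2)$. If the pair is not high, then $q\lesssim\lambda$. If it is high, its signs are opposite, and $|\tau|\le4\lambda$ forces $L_{12}\gtrsim N_1$. Hence $q\lesssim(N_1L_{12})^{1/2}$. In both cases \eqref{q1} suffices.

\emph{Case 3: $\min(\alpha_1,\alpha_2)<4C_0\theta$, and $(1,2)$ is comoving.} Here we use the cancellation in \eqref{symb}. Put
\[
v=\frac{\xi_1+\xi_2}\kappa=\frac{|\xi_1|\omega_1+|\xi_2|\omega_2}{\jb{\xi_1}+\jb{\xi_2}}.
\]
We have $|\xi_{1\perp}|\lesssim N_1\theta$, so $|\xi_1\times\xi_2|\lesssim\lambda N_1\theta$, and therefore $|\omega_1-\omega_2|\lesssim\lambda\theta/N_1$. Since $\lambda\theta\ge1$, it follows that
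\[
|v_\perp|\lesssim\theta,\qquad|v-\omega_1|+|v-\omega_2|\lesssim\lambda\theta/N_1,\qquad0\le1-|v|^2\lesssim(\lambda\theta/N_1)^2 .
\]
The identity $E_1-E_2=v\cdot\xi$ gives $\tau=v\cdot\xi+O(L_{12})$. Consequently
\begin{equation}\label{canc}
1-\frac{\tau^2}{|\xi|^2}=|v_\perp|^2+O\Big(\frac{\lambda^2\theta^2}{N_1^2}+\frac{L_{12}}\lambda\Big).
\end{equation}
All of this also holds for the pair $(3,4)$, with $v'$ in place of $v$.

By \eqref{ker},
\[
\fm=\frac{\kappa\kappa'}{|\xi|^2-\tau^2}\Big(1-\frac{\tau^2}{|\xi|^2}-\big(1+O(L_0^{-1})\big)v_\perp\cdot v'_\perp\Big),
\]
and $||\xi|^2-\tau^2|\gtrsim\lambda L_0=\lambda^2\theta^2$. Insert \eqref{canc} for whichever pair has the smaller of $L_{12}$ and $L_{34}$. The main terms combine to $O(\theta|v-v'|)$, and we obtain
\[
|\fm|\lesssim\frac{N_1N_3}{\lambda^2}\Big(\frac{\min(|\omega_1-\omega_3|,|\omega_2-\omega_4|)}\theta+\frac\lambda{N_1}+\frac\lambda{N_3}+\frac{(L_{12}L_{34})^{1/2}}{L_0}\Big).
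\]
The first term is estimated by \eqref{q2}. The second is estimated by \eqref{q1}, and the third by \eqref{q1} with the pairs exchanged. For the last term use Cauchy-Schwarz in $\zeta$ and \eqref{b2} for both pairs.
\end{proof}

The last $L^2$-estimate is needed for the change of gauge. For $\lambda\ge2$, and for $f_3,f_4\ge0$ at frequencies $N_3,N_4$, put
\[
\Gamma=\max(N_3,N_4)\,f_3*\check f_4,\qquad\fc_\lambda(\xi)=\lambda^{-2}1_{\{\lambda\le\jb\xi<2\lambda\}}\int\sigma^{-1}\Gamma\,d\tau .
\]

\begin{lemma}\label{gauge}
Let $f_3=u_3$ and $f_4=u_4$ be blocks with $N_4\le N_3$, and let $f=f(\xi)$ be supported in $\jb\xi\sim N_2$. Then
\begin{align}
\|\fc_\lambda*f\|_{L^2(\jb\xi\sim N_1)}&\lesssim\log(2\lambda)\big(\min(\lambda,N_1,N_2)/\lambda\big)^{1/2}\|f\|_2,\label{g1}\\
\|\lambda\fc_\lambda\|_2&\lesssim\log(2\lambda)(N_4/N_3)^{1/2}.\label{g2}
\end{align}
\end{lemma}

\begin{proof}
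Let $\varphi\ge0$ be a function on $\R$. By \eqref{vol}, for fixed $\zeta_3\in\cK_3$ and for fixed $\zeta_4\in\cK_4$ respectively,
\begin{align*}
\int_\cR1_{\cK_4}(\zeta_3-\zeta)\,d\zeta&\lesssim L_0L_4\frac{\lambda N_4}{N_3}\min(\lambda,N_4),\\
\int_\cR1_{\cK_3}(\zeta_4+\zeta)\varphi(|\xi|)^2\,d\zeta&\lesssim L_0L_3\frac{\lambda N_3}{N_4}\|\varphi\|_2^2 .
\end{align*}
For $L_0=\lambda$ the same bounds follow by integrating in $\tau$ first. Since $\min(\lambda,N_4)N_3/N_4\lesssim\lambda$, Cauchy-Schwarz gives $\int_\cR\Gamma\varphi(|\xi|)\,d\zeta\lesssim L_0\lambda^{3/2}\|\varphi\|_2$. Summing over $L_0$, we get
\[
\int\fc_\lambda(\xi)\varphi(|\xi|)\,d\xi\lesssim\lambda^{-1/2}\log(2\lambda)\|\varphi\|_2 .
\]

Let $n=\min(\lambda,N_1,N_2)$, and decompose $\R^3$ into concentric shells $S$ of thickness $n$. By duality,
\[
\Big(\sum_S\|\fc_\lambda\|_{L^1(S)}^2\Big)^{1/2}\lesssim(n/\lambda)^{1/2}\log2\lambda .
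\]
If $n=\lambda$, this gives \eqref{g1} by Young's inequality. If $n=N_2$, we use in addition that the functions $(1_S\fc_\lambda)*f$ have boundedly overlapping supports. The case $n=N_1$ is dual to this one.

For \eqref{g2}, the contribution of a region with $L_0<\lambda$ is $\lesssim\lambda^{-1}L_0^{-1/2}\|\Gamma\|_{L^2(\cR)}$. Apply \eqref{b2} if the pair is high, and \eqref{b1} otherwise. The region $L_0=\lambda$ contributes at most a constant times
\[
\lambda^{-2}\|\Gamma\|_{L^2_\xi(\jb\xi\sim\lambda)L^1_\tau}\lesssim\lambda^{-2}(N_3/N_4)^{1/2}\min(\lambda,N_4)^{3/2}\lesssim(N_4/N_3)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{main}}

\emph{Step 1: reductions.} The $L^1_\tau$-part of the norm in \eqref{e5} is controlled by \eqref{prod}. Also $|\tau|\fd^{-1}\lesssim|\xi|\fd^{-1}+\jb\xi^{-1}$. So the second term in \eqref{e1} is controlled by \eqref{prod} together with the bound for $\fd^{-1}|\widehat{\mathcal PJ}|$ that we prove for the first term.

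On $\jb\xi<2$ the functions $\widehat V$, $\widehat{\mathcal A(u)}$, $\widehat{A_0}$ and $\fc$ are integrable, and $|\xi|^2\fc$ is bounded. This follows from the definition of $Z^s$, from \eqref{e1} and from \eqref{prod}. These frequencies therefore contribute acceptably to \eqref{e2}, \eqref{e3}, \eqref{e6} and \eqref{e7}, by Young's inequality.

It remains to estimate the following operators, acting on absolute values of Fourier transforms:
\begin{align*}
\cT_1(\zeta)&=\fd^{-1}\int|\bn|f_1(\zeta_1)f_2(\zeta_2)\,d\zeta_2,&\cT_4&=f_0*f_0'*f_2,\\
\cT_2(\zeta_1)&=\int|\bn|f_0(\zeta)f_2(\zeta_2)\,d\zeta,&\cT_5&=f_0*f_1*\check f_2,\\
\cT_3(\zeta_1)&=\iint|\fm|f_2(\zeta_2)f_3(\zeta_3)f_4(\zeta_4)\,d\zeta\,d\zeta_4,&\cT_6&=\fc_\lambda*f .
\end{align*}
They correspond to \eqref{e1}--\eqref{e6}, in this order. The inputs $f_1,\dots,f_4$ are of type $X$. The inputs $f_0,f_0'$ are of type $Y$ in $\cT_2$, and of type $Z$ otherwise. The inputs of $\cT_6$ are $f_3$, $f_4$ and $f$.

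We localize each input to a dyadic spatial frequency, and the output to frequency $N_{\rm out}$. In $\cT_1,\cT_2,\cT_3,\cT_6$ we have $\jb\xi\sim\lambda$, with $\lambda\ge2$ except possibly in $\cT_1$. Let $N$ be the largest and $M$ the second largest input frequency. Put
\[
Q=N\ \text{ for }\cT_1,\cT_4,\cT_5,\qquad Q=\lambda\ \text{ for }\cT_2,\cT_3,\cT_6 .
\]

In Steps 2--4 the inputs have norm $1$ at the critical regularity. That is, they are normalized in $X_\pm^{s_c,b}$, $Y^{s_c}$ or $Z^{s_c}$, and $\|\jb\xi^\beta f\|_p=1$ with $\beta\in\{s_c,s_c-1\}$. The \emph{target norms} are
\begin{itemize}
\item $Z^{s_c}$ for $\cT_1$;
\item $X_\pm^{s_c-1,-1/p-\eta}$ for $\cT_2,\cT_3,\cT_4$;
\item $\|\jb\xi^{s_c-1}\,\cdot\,\|_{L^p_\xi L^\infty_\tau}$ for $\cT_5$;
\item $\|\jb\xi^\beta\,\cdot\,\|_p$ for $\cT_6$.
\end{itemize}

\smallskip
\emph{Step 2: for $r=2$ the target norms are $O(\log^2(2Q))$.} An input of type $X$ is $\lesssim\sum_LL^{-\eta}u_L$ with blocks $u_L$. The same holds for a test function for $X^{-1/2,-1/2-\eta}_\pm$. So it suffices to consider blocks.

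We sum over the $O(\log2\lambda)$ values of $L_0$. The bounds for $\cT_1$ and, by duality, for $\cT_2$ follow from Lemma \ref{pair}(c), since $\fd^{-1}\lesssim(\lambda L_0)^{-1}$ and $w\le L_0^{-1}$ on $\cR$. The bound for $\cT_3$ follows from Lemma \ref{quad}, and that for $\cT_6$ from \eqref{g1}.

For $r=2$ the inner norm in $Z^{1/2}$ is that of $L^1_\tau$. Let $f_0$ be of type $Z$ at frequency $\lambda$, and let $u$ be a block. Then
\[
\|f_0*u\|_2\lesssim(\log2\lambda)^{1/2}.
\]
For $\lambda\ge2$ this follows from orthogonality over cubes of side $\lambda$, the bound $\|\mathcal F^{-1}f_0\|_{L^\infty L^2}\lesssim\lambda^{-1/2}$, and Lemma \ref{cube}. For $\lambda=1$ it follows from $\|f_0\|_1\lesssim1$. After dualizing, $\cT_4$ and $\cT_5$ both become the $L^2$-pairing of two such convolutions.

\smallskip
\emph{Step 3: for $1<r\le2$ the target norms are $O(Q^{2\eta})$.} Write each input as $g^{2/p}h^{1-2/p}$. For an input at frequency $n$, the function $h$ is the restriction to that frequency of
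\[
n^{-2}\jb{\tau\mp|\xi|}^{-1-\eta}\quad(\text{type }X),\qquad(n|\xi|)^{-1}w\quad(\text{types }Y,Z).
\]
For the input $f$ take $h=n^{-k}$, with $k=2$ if $\beta=s_c$ and $k=1$ if $\beta=s_c-1$. We have $ps_c=2p-3$ and $pb=p-1+p\eta$. Substituting in the definitions shows that $g$ has norm $O(1)$ in the corresponding space with $r=2$. By H\"older's inequality,
\begin{equation}\label{hold}
\cT_i\le\cT_i(g,\dots)^{2/p}\,\cT_i(h,\dots)^{1-2/p}.
\end{equation}

Let $h_n=n^{-2}w1_{\{\jb\xi\sim n\}}$. We claim the pointwise bounds
\begin{equation}\label{pw}
\begin{gathered}
\cT_1(h,\dots)\lesssim\lambda^\eta h_\lambda,\qquad\cT_i(h,\dots)\lesssim Q^\eta N_{\rm out}^{-1}\quad(2\le i\le5),\\
\fc_\lambda(h,h)\lesssim\lambda^{-3}\log2\lambda,\qquad\cT_6(h,\dots)\lesssim N_{\rm out}^{-k}\log2\lambda .
\end{gathered}
\end{equation}
Inserting these and Step 2 into \eqref{hold} gives the assertion of Step 3.

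To prove \eqref{pw}, note that each $h$ of type $X$, $Y$ or $Z$ is $O(h_n)$, except for types $Y,Z$ with $n=1$. Decompose $w$ dyadically and use \eqref{vol}. This gives
\begin{equation}\label{hh}
h_n*h_{n'}\lesssim\frac1{\max(n,n')\jb\xi},\qquad\int h_n*h_{n'}\,d\tau\lesssim\frac1{\max(n,n')}.
\end{equation}
Since $\fd^{-1}\lesssim\lambda^{\eta-1}w$, we obtain the bound for $\cT_1$. The bounds for $\cT_2$ and $\fc_\lambda$ also follow at once. The bound for $\fc_\lambda$ implies the one for $\cT_6$, because
\[
(\min(\lambda,N_2)/\lambda)^3N_2^{-k}\lesssim N_{\rm out}^{-k},
\]
where $N_2$ is the frequency of $f$.

The second term of $\fm$ is handled by composing $\cT_1$ and $\cT_2$. By \eqref{hh}, the first term contributes at most a constant times
\[
\max(N_1,N_2)\lambda^{-3}N_2^{-2}\min(\lambda,N_2)^3\lesssim N_1^{-1}.
\]

For $\cT_4$ and $\cT_5$, apply \eqref{hh} to the two highest frequencies, and use $\jb\xi^{-1}*h_n\lesssim1$ for the third. An exceptional factor with $n=1$ causes no difficulty, because convolution with it maps $h_{n'}$ to a function of size $O(n'^{-2}w)$ at frequency comparable to $n'$. This proves \eqref{pw}.

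\smallskip
\emph{Step 4: a crude bound.} We claim that the target norms are $O(M^CQ^{-1/2})$, with an absolute constant $C$, and that this remains true when $X_\pm^{s_c-1,-1/p-\eta}$ is replaced by $X_\pm^{s_c-1,0}$.

Use Young's inequality. In $\xi$, put the input of frequency $N$ in $L^p$, and put the others in $L^1$ at the cost of a power of $M$. In $\tau$, all space-time inputs lie in $L^1$, and those of type $X$ lie in $L^q$ for $1\le q\le p$. So the output can be placed in $L^p_\tau$, and for $\cT_1$ and $\cT_5$ in $L^\infty_\tau$.

If $N\sim M$, this proves the claim. If $N\gg M$, then $N_{\rm out}\sim N$, and we only have to count powers of $N$.
\begin{itemize}
\item In $\cT_4$ and $\cT_5$ the target has one derivative less than the inputs, so we gain $N^{-1}$.
\item In $\cT_1$ we have $|\bn|\lesssim M$ and $\fd^{-1}\lesssim N^{\eta-1}w$, so we gain $N^{\eta-1}$.
\item In $\cT_2,\cT_3,\cT_6$, suppose first that the highest input is $f_2$ or $f$. Then $\lambda\lesssim M$, so no gain is required. The symbols of $\cT_2$ and $\cT_3$ are $O(NM^C)$, which the target norm allows.
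\item Otherwise $\lambda\sim N$. The symbols of $\cT_2$ and $\cT_3$ are then $O(M^C)$, and $\fc_\lambda$ contains the factor $\lambda^{-2}N\sim N^{-1}$. We gain $N^{-1}$.
\end{itemize}

\smallskip
\emph{Step 5: summation.} Take the geometric mean of Steps 3 and 4, giving weight $\gamma=5p\eta$ to Step 4. Since $(1-\gamma)(-\frac1p-\eta)\ge b'$, H\"older's inequality gives the bound $Q^{-3\eta}M^{C\gamma}$, now with modulation exponent $b'$ for $\cT_2,\cT_3,\cT_4$.

Let $\delta=s-s_c$, and choose $\eta$ so small that $C\gamma\le\delta/2$. Raising the regularity of all inputs and of the target by $\delta$, we obtain the bound
\[
Q^{-3\eta}M^{-\delta/2}(N_{\rm out}/N)^\delta,\qquad N_{\rm out}\lesssim N .
\]
The first two factors allow summation over $\lambda$ and over all input frequencies except $N$. The last factor gives a bounded operator on $\ell^p$. When $Q=N$ we may also gain $2\eta$ derivatives. This proves \eqref{e1}--\eqref{e6}.

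For \eqref{e7}, apply H\"older's inequality as in \eqref{hold} to $\fc_\lambda$, using \eqref{g2} and \eqref{pw}. For inputs normalized at regularity $s$, this gives
\[
\|\lambda\fc_\lambda\|_p\lesssim\log(2\lambda)\,\lambda^{1/p-s_c}(M/N)^{1/p}(MN)^{-\delta}\le\log(2\lambda)\,\lambda^{1/p-s_c}N^{-\min(\delta+1/p,\,2\delta)}.
\]
After multiplication by $\lambda^l$, this is summable over $\lambda,M\lesssim N$ provided
\[
l<s_c-\tfrac1p+\min(\delta+\tfrac1p,2\delta)=\min(s,2s-\tfrac2r).
\]
The proposition is proved. \qed

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thC}]
Let $S(t)(a,\dot a)=\cos(t|\nabla|)a+|\nabla|^{-1}\sin(t|\nabla|)\dot a$, and write $V[0]=(V,\partial_tV)(0)$. The Fourier transform of $\psi S(t)(a,\dot a)$ is $O\big(\sigma^{-2}(|\widehat a|+\jb\xi^{-1}|\widehat{\dot a}|)\big)$. Therefore
\[
\|\psi S(t)(a,\dot a)\|_{Y^s}\lesssim\|a\|_{\hH s_*}+\|\dot a\|_{\hH{s-1}}.
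\]
Define
\[
\mathcal V_TG=K_T*(\psi_TG)-\psi S(t)\big((K_T*(\psi_TG))[0]\big).
\]
On $I=[-T,T]$ this solves $(\partial_t^2-\Delta)V=G$ with zero data. We claim that
\begin{equation}\label{VT}
\|\mathcal V_TG\|_{Y^s}+\|\partial_t\mathcal V_TG\|_{C^0(I,\hH{s-1})}\lesssim T^\eta\|G\|_{W^{s-1+2\eta}}.
\end{equation}
Multiplication by $\psi_T$ is bounded on $W^{s-1+2\eta}$, uniformly in $T$. Rescaling \eqref{ker} gives $|\widehat K_T|\lesssim(T^{-1}+\sigma)^{-1}(T^{-1}+|\tau|+|\xi|)^{-1}$. Hence
\[
|\widehat K_T|\lesssim T^\eta\jb\xi^{2\eta-1}w,\qquad|\tau\widehat K_T|\lesssim T^\eta\sigma^{\eta-1}.
\]
Together with $\int\sigma^{\eta-1}|\widehat G|\,d\tau\lesssim\jb\xi^\eta\big(\|\widehat G\|_{L^\infty_\tau}+\jb\xi^{-1}\|\widehat G\|_{L^1_\tau}\big)$, this proves \eqref{VT}.

\emph{Existence.} The unknowns are $u_\pm\in X^{s,b}_\pm$, supported in $|t|\le2$, and a real divergence free field $V\in Y^s$. Set
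\begin{equation}\label{split}
\bA=\mathcal A(u)+\psi S(t)\big((a,\dot a)-\mathcal A(u)[0]\big)+V .
\end{equation}
By \eqref{e1}, the first term lies in $Z^s$ and the second in $Y^s$. Let $u_\pm^0=\frac12(\phi_0\pm(i\Lambda)^{-1}\phi_1)$, and consider the map
\begin{align*}
u_\pm&\mapsto\psi e^{\pm it\Lambda}u^0_\pm\pm\psi_T\int_0^te^{\pm i(t-t')\Lambda}(2i\Lambda)^{-1}\mathcal N_\pm(t')\,dt',\\
V&\mapsto\mathcal V_T\mathcal P(|\phi|^2\bA).
\end{align*}
By \eqref{lin}, \eqref{VT} and \eqref{e1}--\eqref{e5}, this map is a bounded linear function of the data plus $T^\eta$ times a polynomial in $u$, $V$ and the data. The coefficients of the polynomial are bounded uniformly in $T$. For $T=T(R)$ small, the map is a contraction on a ball of radius $CR$. Its fixed point solves \eqref{cA} and \eqref{cu} on $I$. The fixed point is Lipschitz in the data, and it is real analytic by the implicit function theorem.

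\emph{Regularity.} The solution map commutes with spatial translations. Regular data have a smooth orbit under translations, so the same is true of their solutions. Thus all spatial derivatives of $(\phi,\Pi,\bA,\partial_t\bA)$ lie in $C^0(I,\mathcal D^{s,r})$. The equations then give smoothness in $t$.

For smooth solutions, \eqref{cu} is equivalent to $D^\mu D_\mu\phi=m^2\phi$, which implies $\partial^\mu j_\mu=0$. Together with $-\Delta A_0=j_0$, this gives the curl free part of the spatial Maxwell equations. So \eqref{mkg} holds. By density and \eqref{prod}, it holds in the sense of distributions for all data in $B_R$.

\emph{Uniqueness.} Take any solution in the stated class, and define $V$ by \eqref{split}. On $I'=[-T',T']\subset I$ we have $V=\mathcal V_{T'}\mathcal P(|\phi|^2\bA)$, by uniqueness for the linear wave equation. So $V\in Y^s(I')$ by \eqref{e5} and \eqref{VT}.

The restriction of \eqref{split} to $I'$ depends only on the restrictions of $u$ and $V$. Hence the difference estimates above hold in the restriction norms, with the factor $T'^\eta$. Two solutions therefore agree on $I'$, for a $T'$ depending only on their norms. Repeating the argument covers $I$.
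\end{proof}

\begin{proof}[Proof of Theorem \ref{thL}]
Let $(\phi^C,A^C)$ be the solution from Theorem \ref{thC}, and put
\[
\chi(t)=-\int_0^t\cos((t-t')|\nabla|)A_0^C(t')\,dt',\qquad\phi=e^{i\chi}\phi^C,\qquad A_\mu=A^C_\mu+\partial_\mu\chi .
\]
(This is a Fourier form of the classical gauge function; compare \cite{J}.) Then $\Box\chi=\partial_tA_0^C$, $\chi(0)=0$ and $\partial_t\chi(0)=-A_0^C(0)$. So for regular data, $(\phi,A)$ is the smooth solution of \eqref{lor}, \eqref{data}. Moreover,
\[
A_0(t)=\int_0^t\frac{\sin((t-t')|\nabla|)}{|\nabla|}j_0(t')\,dt',\qquad\partial_t\phi=e^{i\chi}\Pi+iA_0\phi .
\]
For $|t|\le1$ we have $|\int_0^te^{it'(\tau\pm|\xi|)}dt'|\lesssim\sigma^{-1}$. Consequently
\[
|\widehat\chi(t,\xi)|\lesssim\fc(\xi),\qquad|\widehat{A_0}(t,\xi)|+|\widehat{\nabla\chi}(t,\xi)|\lesssim|\xi|\fc(\xi).
\]

By \eqref{e6} and dominated convergence, multiplication by $\chi$ is a bounded operator on $C^0(I,\hH\beta)$ for $\beta=s$ and $\beta=s-1$. This operator is a bounded quadratic function of $u$. Its exponential $e^{i\chi}$ is therefore an analytic function of $u$, Lipschitz on bounded sets.

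Next, $|\xi|\le|\xi_1|+|\xi_2|$ when $\xi=\xi_1-\xi_2$. So the two cases of \eqref{e6} together show that multiplication by $A_0$ maps $C^0(I,\hH s)$ to $C^0(I,\hH{s-1})$. This proves the assertions about $\phi$. The assertions about $A$ follow from \eqref{e7}.

The quantities $F$ and $j$ are gauge invariant, so we compute them in Coulomb gauge. By \eqref{prod}, $j\in C^0(I,\hH{s-2})$. Hence $F_{kl}$ and the high frequency part of $F_{0k}=\partial_tA_k^C-\partial_kA_0^C$ lie in $C^0(I,\hH{s-1})$. The equations
\[
\partial_tF_{0k}=j_k-\partial^lF_{kl},\qquad\partial_tF_{kl}=\partial_k\partial_tA^C_l-\partial_l\partial_tA^C_k
\]
give $\partial_tF\in C^0(I,\hH{s-2})$. Integrating in time controls the low frequencies of $F-F(0)$. All these maps are Lipschitz and analytic on $B_R$. The extension is unique because regular data are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thI}(a)]
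We use the ODE mechanism of Christ, Colliander and Tao \cite{CCT}. Choose a nonzero real function $g$ and a nonzero real divergence free field $a$, both with Fourier transforms in $C_c^\infty(\R^3\setminus0)$. For large $M$ and $\lambda$ take the data
\[
\big(M\lambda g(\lambda x),\ 0,\ M\lambda a(\lambda x),\ 0\big).
\]
Their norm is $O(M\lambda^{s-s_c})$.

Write $(\phi,A)(t,x)=M\lambda(\Phi,B)(M\lambda t,\lambda x)$. Then $(\Phi,B)$ solves \eqref{lor} with $\partial$ replaced by $\tilde\partial=(\partial_t,M^{-1}\nabla)$ and $m$ replaced by $m/(M\lambda)$. The nonlinearity is a polynomial in $(\Phi,B)$ and $\tilde\partial(\Phi,B)$. The energy inequality therefore bounds these quantities in $H^4$, on a time interval independent of $M$ and $\lambda$.

The rescaled electric field $\tilde E=\partial_t\mathbf B-M^{-1}\nabla B_0$ satisfies
\[
\tilde E(0)=0,\qquad\partial_t\tilde E(0)=g^2a+M^{-2}\Delta a,\qquad\|\partial_t^2\tilde E(t)\|_{L^2}\lesssim1 .
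\]
Since $g$ and $a$ are analytic, $g^2a\ne0$. Choose a vector field $z$ with $\widehat z\in C_c^\infty(\R^3\setminus0)$ and $\int g^2a\cdot z\ne0$. By Taylor's formula, $|\int\tilde E(t_0)\cdot z|\gtrsim1$ for a small fixed $t_0>0$ and all large $M$. Hence, at time $t=t_0/(M\lambda)$,
\[
\|F(t)-F(0)\|_{\hH{s-1}}\gtrsim M^2\lambda^{s-s_c}.
\]
Take $M=\lambda^{2(s_c-s)/3}$ and let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thI}(b)]
Here $s=s_c\ge\frac12$. We show that a free Maxwell field of arbitrarily small norm can reverse the sign of a wave packet.

\emph{The phase shift.} For a real divergence free field $a$ with $\widehat a\in C_c^\infty(\R^3\setminus0)$, put
\[
\Theta_a(x)=\int_0^T\big(\cos(t|\nabla|)a_1\big)(x+te_1)\,dt .
\]
Let $\xi^1$ be the first coordinate of $\xi$. Then $\widehat{\Theta_a}=\mu\,\widehat{a_1}$, where
\[
\mu(\xi)=\frac{e^{iT\xi^1}\big(|\xi|\sin T|\xi|+i\xi^1\cos T|\xi|\big)-i\xi^1}{|\xi|^2-(\xi^1)^2}.
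\]
On the set where $|\xi^1|\le|\xi|/8$ and $|\sin T|\xi||\ge\frac12$, we have $|\mu|\,|e_{1\perp}|\gtrsim|\xi|^{-1}$. Since $(s+1)r=3$, the function $|\xi|^{-1}\jb\xi^{1-s}\mu\,e_{1\perp}$ is not in $L^r$. So the functional $a\mapsto\Theta_a(0)$ is unbounded on $\hH s_*$. Thus there are fields $a$ of arbitrarily small norm with $\Theta_a(0)=\pi$.

Fix such an $a$. Then $e^{i\Theta_a}$ is the Fourier transform of a finite measure of total mass $-1$. Choose $g$ with $\widehat g\in C_c^\infty$ and $\|\widehat g\|_p=R/2$. Translations are continuous in $L^p$. So, after dilating $\widehat g$ sufficiently while keeping its norm fixed, we have
\begin{equation}\label{flip}
\|(e^{i\Theta_a}-1)g\|_{\hH0}\ge\|g\|_{\hH0}=R/2 .
\end{equation}
We compare the data
\[
(N^{-s}e^{iNx^1}g,\,0,\,a,\,0)\qquad\text{and}\qquad(N^{-s}e^{iNx^1}g,\,0,\,0,\,0).
\]
Both lie in $B_R$ if $a$ is small and $N$ is large. From now on, constants may depend on $a$, $g$ and $T$, but not on $N$.

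\emph{Geometric optics.} (See \cite{Sa} for a general treatment of multi-phase solutions of \eqref{lor}.) Let $k^\pm=(\pm1,1,0,0)$. Let $c=\lim_{N\to\infty}N^{1-2s}$, so that $c=1$ for $r=2$ and $c=0$ for $r<2$. Define $B$ and then $z_\pm$ by the linear equations
\begin{gather*}
\Box B_\mu=\frac c4\sum_\pm k_\mu^\pm|g(x\pm te_1)|^2,\qquad B[0]=\big((0,a),0\big),\\
(\partial_t\mp\partial_1)z_\pm=i(B_0\mp B_1)z_\pm,\qquad z_\pm(0)=g/2 .
\end{gather*}
These functions lie in every Sobolev space on $[0,T]$, and $|z_\pm|=\frac12|g(x\pm te_1)|$. Put
\begin{align*}
\phi^{\rm ap}&=N^{-s}\sum_\pm e^{iN(x^1\pm t)}z_\pm,\\
A^{\rm ap}&=B+\frac c{4N^2}(k^++k^-)\re(e^{2iNt}z_+\overline{z_-}).
\end{align*}
We measure solutions in the norm
\[
\|(\phi,A)\|_N=N^{s-1}\|e^{-iNx^1}(\phi,\partial\phi)\|_{H^3}+\|A\|_{H^3}+\|\partial_tA\|_{H^2}.
\]
Sources $G$ and $G'$, in the equations for $\phi$ and $A$ respectively, are measured by
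\[
N^{s-1}\|e^{-iNx^1}G\|_{H^3}+\|G'\|_{H^2}.
\]
The linear energy inequality holds in these norms, uniformly in $N$.

The identity $iNe^{-iNx^1}\phi=e^{-iNx^1}\partial_1\phi-\partial_1(e^{-iNx^1}\phi)$ gives
\begin{equation}\label{gain}
\|e^{-iNx^1}\phi\|_{H^2}\lesssim N^{-s}\|(\phi,A)\|_N .
\end{equation}
The spaces $H^2$ and $H^3$ are algebras, and $N^{1-2s}\le1$. Hence the nonlinearity in \eqref{lor} is Lipschitz on bounded sets, uniformly in $N$.

The pair $(\phi^{\rm ap},A^{\rm ap})$ is bounded in this norm, and its data differ from the given ones by $O(N^{-1})$. It solves \eqref{lor} up to a source of size $o(1)$. Indeed, the transport equations remove the terms of order $N^{1-s}$ in the equation for $\phi$. The leading part of the current is
\[
-N^{1-2s}\Big(\sum_\pm k^\pm|z_\pm|^2+(k^++k^-)\re(e^{2iNt}z_+\overline{z_-})\Big),
\]
and this is matched by the two terms of $A^{\rm ap}$.

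By Gronwall's inequality, for large $N$ the true solution exists on $[0,T]$, is smooth, and differs from the approximate one by $o(1)$. By \eqref{gain},
\[
N^se^{-iNx^1}\phi(T)-\sum_\pm e^{\pm iNT}z_\pm(T)\to0\qquad\text{in }L^2 .
\]
The same argument applies with $a$ replaced by $0$. We mark the resulting objects by a prime.

\emph{Conclusion.} We have $B-B'=(0,\cos(t|\nabla|)a)$. Therefore
\[
(z_--z_-')(T,x+Te_1)=\tfrac12e^{i\Theta_*(x)}\big(e^{i\Theta_a(x)}-1\big)g(x),
\]
where $\Theta_*$ is real, and $\Theta_*=0$ if $r<2$. By \eqref{flip}, and by Plancherel's theorem if $r=2$, the $\hH0$-norm of this function is at least $R/4$.

By the triangle inequality, there is a sign $\epsilon$ such that $\epsilon(z_+-z_+')(T)+(z_--z_-')(T)$ has norm at least $R/4$. Let $N\to\infty$ along a sequence with $e^{2iNT}=\epsilon$. Fatou's lemma on the Fourier side gives
\[
\liminf_{N\to\infty}\|\phi(T)-\phi'(T)\|_{\hH s}\ge R/4 .
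\]
The distance between the two data is $\|a\|_{\hH s_*}$, which can be made arbitrarily small. This completes the proof.
\end{proof}

\end{document}
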